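\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ent}{ent}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}

\title{Asymptotics of matrix valued orthogonal polynomials on $[-1,1]$\\ with non-analytic weights and matrix exponents}
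\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large degree behavior of matrix valued orthogonal polynomials near any point of $[-1,1]$, endpoints included, at which the weight is Dini close to a matrix power. The exponent is an arbitrary matrix for which the weight is integrable, a non-commuting jump is allowed, and away from the point we assume only the Szeg\H{o} condition. The Dini condition is optimal. This removes the analyticity hypothesis from the pointwise asymptotics of Dea\~no, Kuijlaars and Rom\'an. In general their Bessel functions are replaced by the solution of a new Riemann--Hilbert problem, and the formulas oscillate in $\log n$. For weights with finitely many such singularities we also obtain the first correction in the exterior region under a Lipschitz condition, a complete expansion in the analytic case, and Fisher--Hartwig asymptotics of block Toeplitz and Hankel determinants with explicit exponents.
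\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

We study, as $n\to\infty$, the monic matrix valued orthogonal polynomials (MVOPs) $P_n(x)=x^nI+\cdots$ of an $r\times r$ weight matrix $W$ on $[-1,1]$,
\[
\int_{-1}^1P_n(x)W(x)P_m(x)^*\,dx=\delta_{n,m}\Gamma_n .
\]
Our hypotheses are most easily expressed through the weight
\begin{equation}\label{wdef}
w(e^{i\vartheta})=2|\sin\vartheta|\,W(\cos\vartheta)
\end{equation}
on the unit circle $\T$. The following one is always in force.

\begin{assumption}\label{ass}
$w$ is Hermitian positive definite a.e., and $w$ and $\log\det w$ are integrable.
\end{assumption}

Under this Szeg\H{o} condition the leading behavior of $P_n$ off the interval, and in the mean on the interval, is due to Aptekarev and Nikishin \cite{AN}. Pointwise results were obtained by Dea\~no, Kuijlaars and Rom\'an \cite{DKR}, who extended the Riemann--Hilbert (RH) analysis of \cite{KMVV} to
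\begin{equation}\label{DKRweight}
W(x)=(1-x)^\alpha(1+x)^\beta H(x),
\end{equation}
with $H$ real analytic on $[-1,1]$ and positive definite on $(-1,1)$. They found a complete expansion in the exterior region, oscillatory asymptotics on $(-1,1)$, and Bessel asymptotics at the endpoints. The orders of the Bessel functions are the exponents of the eigenvalues of $W$. Their analysis has since been carried over to exponential weights \cite{DR} and to several intervals \cite{Lah}, again with an analytic matrix part.

More is known for $r=1$. Badkov \cite{Bad} proved uniform asymptotics for Szeg\H{o} weights inside an arc where the weight is positive and Dini continuous. Recently Bessonov and Nicolau \cite{BN} reduced the hypothesis to an entropy condition at a single point. For endpoint asymptotics beyond analytic weights see \cite{Apt,Tro}, and for Fisher--Hartwig (FH) singularities see \cite{DIK,MMS}. In the matrix case, Basor, Ehrhardt and Virtanen \cite{BEV} found the asymptotics of block Toeplitz determinants with jumps, and noted that it is less clear what the block analogue of a zero or a pole should be.

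We consider singularities of the following form. We write $|\cdot|$ for the operator norm, and $\lesssim$ for an inequality up to a constant factor. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ with $\omega(0)=0$. It is a \emph{Dini modulus} if $\int_0^1\omega(t)\,dt/t<\infty$.

\begin{definition}\label{def}
Let $\tau\in\T$, and suppose that
\begin{equation}\label{local}
w(\tau e^{i\theta})=F(\theta)\,|\theta|^AC(\theta)|\theta|^{A^*}F(\theta)^*,\qquad 0<|\theta|<\delta,
\end{equation}
where $F$ is analytic and invertible near $0$, $C$ and $C^{-1}$ are bounded, and $A$ is a constant matrix whose eigenvalues have real part $>-\frac12$. Let $C_\pm$ be positive definite matrices, and put $C_0(\theta)=C_\pm$ for $\pm\theta>0$.
\begin{itemize}
\item[(a)] $w$ is \emph{Dini at $\tau$} if
$\displaystyle\int_0^\delta\Big(\frac1t\int_{-t}^t|C-C_0|^2\,d\theta\Big)^{1/2}\frac{dt}t<\infty$.
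\item[(b)] $w$ \emph{has modulus $\omega$ near $\tau$} if $C(0\pm)=C_\pm$ and $|C(\theta)-C(\theta')|\lesssim\omega(|\theta-\theta'|)$ for $\theta\theta'>0$.
\item[(c)] $w$ is an \emph{FH weight of order $\gamma\in(0,1]$} if it has modulus $t^\gamma$ near each point of a finite set $\cT$, and is positive definite and locally $\gamma$-H\"older on $\T\setminus\cT$. It is an \emph{analytic FH weight} if moreover $C=C_0$ at each point of $\cT$ and $w$ is real analytic on $\T\setminus\cT$.
\end{itemize}
\end{definition}

Condition (a) holds if $|C-C_0|\le\omega(|\theta|)$ for a Dini modulus $\omega$. No commutativity is assumed, and $A$ may have Jordan blocks or non-real eigenvalues. A regular point corresponds to $A=0$ and $C_+=C_-$. Such points can be added to $\cT$, so we take $\cT$ nonempty, and $\pm1\in\cT$ for the weights \eqref{wdef}.

If $W(x)=Q(x)(1-x)^B\widetilde C(x)(1-x)^{B^*}Q(x)^*$ near $x=1$, with $Q$ analytic and invertible, then \eqref{local} holds at $\tau=1$ with $A=2B+\frac12I$, $C(\theta)=\widetilde C(\cos\theta)$ and an even $F$. In particular, the analytic spectral decomposition of $H$ \cite[Lemma 1.2]{DKR} shows that \eqref{DKRweight} gives an analytic FH weight with $\cT=\{\pm1\}$, $C_\pm=I$ and $A$ real diagonal.

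Our main result is Theorem \ref{thm:local}. We first treat analytic FH weights by steepest descent, and then pass to rough weights by a Hilbert space argument. Summing square roots of an entropy along a radius, as we do there, is the approach of \cite{BN} for scalar weights at regular points. The passage from $L^2$ estimates of kernels to pointwise estimates follows Lubinsky \cite{Lub}.

Throughout, $\D$ is the unit disk, $dm$ is normalized arc length, $\sigma_3=\diag(I,-I)$ and $\sigma_1=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. The $r\times r$ blocks of a $2r\times2r$ matrix $M$ are denoted $M_{jk}$.

\subsection{Factorizations of the weight matrix}

\subsubsection{The Szeg\H{o} functions}
By \cite{HL,WM} there are factorizations $w=G_1G_1^*=G_2G_2^*$ in which $G_1(z)$ and $G_2(1/z)$ are outer in $\D$. This means that they belong to $H^2$ and have outer determinants. The products $pG_1$, with $p$ a matrix polynomial, are then dense in $H^2$. For the weight \eqref{wdef} we take
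\[
G_1(z)=G_2(1/z)=(1-z^2)^{1/2}D\big(\tfrac12(z+z^{-1})\big),\qquad z\in\D,
\]
where $D$ is the matrix Szeg\H{o} function of $W$, as in \cite{DKR}.

\subsubsection{Factorization of the singularity}
Put $w_\infty(t)=|t|^AC_0(t)|t|^{A^*}$ for real $t$. Two positive definite matrices can be diagonalized by one congruence. Hence there are invertible $c_1,c_2$ and real diagonal $K_1,K_2$ with
\[
c_1e^{\pm\pi K_1}c_1^*=e^{\pm\frac{\pi i}2A}C_\pm e^{\mp\frac{\pi i}2A^*},\qquad
c_2e^{\pm\pi K_2}c_2^*=e^{\pm\frac{\pi i}2A}C_\mp e^{\mp\frac{\pi i}2A^*}.
\]
The diagonal entries of $e^{2\pi K_1}$ and $e^{2\pi K_2}$ are the eigenvalues of
\begin{equation}\label{Keig}
e^{\pi iA}C_+e^{-\pi iA^*}C_-^{-1}\qquad\text{and}\qquad e^{\pi iA}C_-e^{-\pi iA^*}C_+^{-1},
\end{equation}
respectively. If $C_+=C_-$ we take $c_1=c_2$ and $K_1=K_2=K$. With principal branches, set
\[
g_1(\zeta)=(-i\zeta)^Ac_1(-i\zeta)^{iK_1},\qquad g_2(\zeta)=(i\zeta)^Ac_2(i\zeta)^{iK_2}.
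\]
Then
\begin{equation}\label{gprop}
g_jg_j^*=w_\infty\ \text{ on }\mathbb R\setminus\{0\},\qquad g_j(n\zeta)=n^Ag_j(\zeta)n^{iK_j}\ \text{ for }n>0.
\end{equation}
The matrices $g_j(\zeta)^{-1}|\zeta|^A$ and $g_2^{-1}g_1$ are bounded, and so are their inverses.

The two factorizations are compared by
\[
E_j(\theta)=G_j(\tau e^{i\theta})^{-1}F(\theta)g_j(\theta),
\]
where $\Im\theta>0$ for $j=1$ and $\Im\theta<0$ for $j=2$.

\begin{lemma}\label{lem:U}
If $w$ is Dini at $\tau$, then $U_1=\lim_{t\downarrow0}E_1(it)$ and $U_2=\lim_{t\downarrow0}E_2(-it)$ exist and are unitary. If $w$ has a Dini modulus near $\tau$, then the vertical limits $E_j(\theta)$ exist for all small real $\theta$ and are continuous.
\end{lemma}

The proof is in Section \ref{sec:loc}. We put $E_j(0)=U_j$ and
\begin{equation}\label{En}
\cE_n(\theta)=\diag\big(\tau^{-n}E_1(\theta)n^{iK_1},\ \tau^nE_2(\theta)n^{iK_2}\big).
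\end{equation}

\subsubsection{The model problem}
Write $g^\sharp(\zeta)=g(\bar\zeta)^*$. For $\Re\zeta\neq0$ let
\[
\Psi_0=e^{-i\zeta\sigma_3}\begin{pmatrix}g_1^{-1}&0\\g_2^{-1}&g_2^\sharp\end{pmatrix}\ \ (\Im\zeta>0),\qquad
\Psi_0=e^{-i\zeta\sigma_3}\begin{pmatrix}g_1^{-1}&-g_1^\sharp\\g_2^{-1}&0\end{pmatrix}\ \ (\Im\zeta<0).
\]
We look for a $2r\times2r$ matrix $\Psi$, analytic in $\mathbb C\setminus\mathbb R$, with the following properties.
\begin{enumerate}
\item It has continuous boundary values on $\mathbb R\setminus\{0\}$, and $\Psi_+=\Psi_-\left(\begin{smallmatrix}I&w_\infty\\0&I\end{smallmatrix}\right)$.
\item $\Psi\Psi_0^{-1}=I_{2r}+\cO(\zeta^{-1})$ as $\zeta\to\infty$.
\item $\Psi\,\Xi^{-1}$ is analytic at $0$, where $\Xi=\left(\begin{smallmatrix}I&c\\0&I\end{smallmatrix}\right)$ and $c(\zeta)=\frac1{2\pi i}\int_{-T}^T\frac{w_\infty(t)}{t-\zeta}\,dt$. The choice of $T>0$ is immaterial.
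\end{enumerate}

\begin{proposition}\label{prop:model}
\begin{itemize}
\item[\rm(a)] This problem has a unique solution. It is invertible, as is $\Psi\,\Xi^{-1}$ at $0$, and there is a complete expansion $\Psi\Psi_0^{-1}\sim I_{2r}+M/(i\zeta)+\cdots$ in powers of $\zeta^{-1}$.
\item[\rm(b)] $\sigma_3M$ is Hermitian, and
\begin{gather}
\zeta\Psi'+\Psi\diag(A,-A^*)=(\mathcal R-i\zeta\sigma_3)\Psi,\qquad
\mathcal R=\begin{pmatrix}-iK_1&2M_{12}\\2M_{12}^*&-iK_2\end{pmatrix},\label{ode}\\
M_{11}-i[K_1,M_{11}]=2M_{12}M_{12}^*,\label{M11}\\
2\tr M_{11}=\Omega:=\Re\tr A^2+\tfrac12\tr(K_1^2+K_2^2).\label{Omega}
\end{gather}
\item[\rm(c)] If $C_+=C_-$, then $M_{12}=-M_{21}$ is Hermitian and $2M_{12}-iK$ is similar to $A$.
\end{itemize}
\end{proposition}

We prove this in Section \ref{sec:model}. The first block column $\psi=\binom{\psi_1}{\psi_2}$ of $\Psi$ is entire and has rank $r$ everywhere.

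Suppose $C_\pm=I$ and $A=\vec\alpha+\frac12I$, with $\vec\alpha=\diag(\alpha_1,\dots,\alpha_r)$ real. Then $K=0$, we may take $c_j=I$, and the problem splits into $r$ problems of size $2\times2$. Part (c) gives $2M_{12}=A$. Solving \eqref{M11} and \eqref{ode}, with the normalization in condition 2, we find
\begin{equation}\label{bessel}
M_{11}+M_{21}=\tfrac18(4\vec\alpha^{\,2}-I),\qquad
\psi_{1,2}(\zeta)=\sqrt{\pi/2}\ \zeta^{-\vec\alpha}\big(J_{\vec\alpha}(\zeta)\mp iJ_{\vec\alpha+I}(\zeta)\big),
\end{equation}
where $J_{\vec\alpha}$ is the diagonal matrix of Bessel functions of orders $\alpha_j$.

\subsection{Asymptotics in the exterior region}
Let $\varphi(x)=x+(x^2-1)^{1/2}$. For $\tau\in\cT$ put $\cM^\tau(n)=\cE_n(0)M\cE_n(0)^{-1}$, with the data belonging to $\tau$. Since $\cE_n(0)$ is unitary, this matrix is bounded in $n$.

\begin{theorem}\label{thm:ext}
Suppose \eqref{wdef} is an FH weight of order $1$. Then, uniformly on compact subsets of $\overline{\mathbb C}\setminus[-1,1]$,
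\[
\frac{2^nP_n(x)}{\varphi(x)^n}=\frac{\varphi(x)^{1/2}}{\sqrt2(x^2-1)^{1/4}}D(\infty)\Big[I+\frac{\Pi_1(x;n)}n+o(n^{-1})\Big]D(x)^{-1},
\]
where
\[
\Pi_1(x;n)=\sum_{\tau\in\cT}\frac{\cM^\tau_{11}(n)+\cM^\tau_{21}(n)}{1-\tau\varphi(x)}.
\]
For an analytic FH weight the bracket has a complete expansion $I+\sum_{k\ge1}\Pi_k(x;n)n^{-k}$. Each $\Pi_k$ is a polynomial, with coefficients analytic in $x$, in the numbers $\tau^{\pm2n}$ and $n^{\pm i\kappa}$, where $\tau\in\cT$ and $\kappa$ runs over the diagonal entries of the matrices $K_j$.
\end{theorem}

By \eqref{bessel}, this contains \cite[Theorem 1.8]{DKR}.

\subsection{Asymptotics on the interval and near the endpoints}

\begin{theorem}\label{thm:local}
Let \eqref{wdef} satisfy Assumption \ref{ass}, and let $\tau=e^{i\vartheta_0}$ with $0\le\vartheta_0\le\pi$.
\begin{itemize}
\item[\rm(a)] If $w$ is Dini at $\tau$, then, uniformly for $\zeta$ in compact subsets of $\mathbb C$,
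\[
2^nP_n\big(\cos(\vartheta_0+\tfrac\zeta n)\big)F\big(\tfrac\zeta n\big)n^{-A}
=D(\infty)\big(\tau^{-n}U_1n^{iK_1}\psi_1(\zeta)+\tau^nU_2n^{iK_2}\psi_2(\zeta)\big)+o(1).
\]
\item[\rm(b)] If $w$ has a Dini modulus near $\tau$, then, uniformly for $\theta$ in a fixed real neighborhood of $0$,
\[
2^nP_n(\cos(\vartheta_0+\theta))=D(\infty)\begin{pmatrix}I&I\end{pmatrix}\big(I_{2r}+o(1)\big)\cE_n(\theta)\psi(n\theta)\,n^AF(\theta)^{-1}.
\]
For an analytic FH weight the term $o(1)$ is $\cO(n^{-1})$.
\end{itemize}
\end{theorem}

At a regular interior point $\Psi=\Psi_0$, and (b) becomes
\[
2^nP_n(\cos\vartheta)=D(\infty)\big(e^{-in\vartheta}G_1(e^{i\vartheta})^{-1}+e^{in\vartheta}G_1(e^{-i\vartheta})^{-1}\big)+o(1).
\]
This is the formula of \cite[Theorem 1.10]{DKR}, now under the hypothesis of Badkov's scalar theorem. For $r=1$ and a regular point, the hypothesis in (a) is that of \cite[Proposition 2.6]{BN}.

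At $x=1$, with $F$ even and $C_+=C_-$, we have $U_1=U_2=U$. In the situation of \eqref{bessel}, part (a) then reads
\[
\lim_{n\to\infty}2^nP_n\big(\cos\tfrac\zeta n\big)F\big(\tfrac\zeta n\big)n^{-A}=\sqrt{2\pi}\,D(\infty)U\zeta^{-\vec\alpha}J_{\vec\alpha}(\zeta).
\]
So the Mehler--Heine formula of \cite[Theorem 1.13]{DKR} requires no regularity away from the endpoint. Part (b) extends \cite[Theorem 1.11]{DKR} in the same way. One may also add a singular measure supported away from $\cos\vartheta_0$, see Remark \ref{rem:sing}.

No weaker majorant of $C-C_0$ is sufficient, even for scalar perturbations of the Chebyshev weight. For related counterexamples with continuous weights see \cite{Amb}.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus that is not Dini. There is a scalar weight $W$ such that $w$ is continuous, $|w(e^{i\theta})-1|\le\min(\omega(|\theta|),\frac12)$ for $|\theta|\le\pi$, and $2^nP_n(1)$ does not converge.
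\end{theorem}

\subsection{Asymptotics of determinants}
Let $\mathcal G=\exp\int\log\det w\,dm$. Write $A_\tau$ and $\Omega_\tau$ for the exponent and the number \eqref{Omega} at $\tau$. By \eqref{Keig}, $\Omega_\tau$ is an explicit function of $A_\tau$ and $C_\pm$.

\begin{theorem}\label{thm:det}
Let $w$ be an FH weight of order $\gamma>\frac12$, not necessarily of the form \eqref{wdef}. There is a constant $c_T>0$ such that
\[
\det\Big(\int z^{j-k}w\,dm\Big)_{j,k=0}^{N-1}=(c_T+o(1))\,\mathcal G^NN^{\sum_\tau\Omega_\tau}.
\]
If $w$ is given by \eqref{wdef}, there is also a constant $c_H>0$ such that
\[
\det\Big(\int_{-1}^1x^{j+k}W\,dx\Big)_{j,k=0}^{n-1}=(c_H+o(1))\,\frac{(\pi^r\mathcal G)^n}{2^{rn(n-1)}}\ n^{\frac12\sum_\tau\Omega_\tau-\frac12\Re\tr(A_1+A_{-1})}.
\]
\end{theorem}

When all $A_\tau$ vanish, the Toeplitz exponent agrees with that of \cite{BEV}, where symbols are piecewise $C^{1+\epsilon}$ but need not be Hermitian. The Toeplitz formula fails for $\gamma=\frac12$: for $\log w=\sum_k2^{-k/2}\cos2^k\vartheta$, the determinant divided by $\mathcal G^N$ tends to infinity, by the strong Szeg\H{o} theorem \cite[Chapter 6]{Sim}. We do not evaluate $c_T$ and $c_H$, and we have no closed formula for $M_{12}$ in general.

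The four theorems are proved in Section \ref{sec:proofs}.

\section{Two examples}

Both examples give analytic FH weights with $\cT=\{\pm1\}$. At $-1$ we are in the case \eqref{bessel} with $\vec\alpha=\beta I$, so we only discuss the point $1$.

\subsection{Two coupled Jacobi weights}
For $\alpha_1,\alpha_2,\beta>-1$ and $0\le s<1$ let
\[
W(x)=(1+x)^\beta\begin{pmatrix}(1-x)^{\alpha_1}&s(1-x)^{(\alpha_1+\alpha_2)/2}\\s(1-x)^{(\alpha_1+\alpha_2)/2}&(1-x)^{\alpha_2}\end{pmatrix}.
\]
Here $A=\diag(\alpha_1,\alpha_2)+\frac12I$ and $C_\pm=\left(\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right)$. The matrix \eqref{Keig} has determinant $1$ and trace $2(1-s^2\cos\pi(\alpha_1-\alpha_2))/(1-s^2)$. So $K=\diag(\kappa,-\kappa)$, where
\[
\sinh\pi\kappa=\frac s{\sqrt{1-s^2}}\Big|\sin\frac{\pi(\alpha_1-\alpha_2)}2\Big|,\qquad
\Omega_1=(\alpha_1+\tfrac12)^2+(\alpha_2+\tfrac12)^2+2\kappa^2.
\]
The eigenvalues of $W$ have the exponents $\alpha_1,\alpha_2$ for every $s$, but the power of $n$ in the Hankel determinant is shifted by $\kappa^2$.

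Suppose $\kappa\ne0$ and put $b=2M_{12}$. By Proposition \ref{prop:model}(c), $b$ is Hermitian and $b-iK$ has the trace and determinant of $A$. This forces $b_{11}=b_{22}$ and $|b_{12}|^2=\kappa^2+(\alpha_1-\alpha_2)^2/4$. By \eqref{M11}, the $(1,2)$ entry of $M_{11}+M_{21}$ is
\[
\frac{b_{12}}2\cdot\frac{\alpha_1+\alpha_2+2i\kappa}{1-2i\kappa}\neq0 .
\]
Thus $\Pi_1$ contains a nonzero multiple of $n^{2i\kappa}$, and no expansion in powers of $1/n$ alone exists.

\subsection{A logarithmic weight}
Factors $(1-x)^B$ with a matrix $B$ occur in the weights of Dur\'an and Gr\"unbaum \cite{DG}. The choice $B=\left(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\right)$, $s>0$, gives
\[
W(x)=(1-x)^\alpha(1+x)^\beta\begin{pmatrix}1+s^2\log^2(1-x)&s\log(1-x)\\s\log(1-x)&1\end{pmatrix}.
\]
Now $A=(\alpha+\frac12)I+2B$ and $C_\pm=I$, and \eqref{Keig} has trace $2+4\pi^2s^2$. Hence $\sinh\pi\kappa=\pi s$. The remaining conclusions of the first example hold with $\alpha_1=\alpha_2=\alpha$.

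\section{RH steepest descent analysis}

\subsection{The model problem and proof of Proposition \ref{prop:model}}\label{sec:model}
We use small norm theory for RH problems \cite{Dei}. We also use Birkhoff's theorem \cite{CG}: a matrix that is analytic and invertible near a circle centered at $0$ equals $B_\infty\diag(\zeta^{m_j})B_0$, where $m_j\in\mathbb Z$, $B_0$ is analytic and invertible on the closed disk, and $B_\infty$ is so on the closed exterior, including $\infty$. The indices $m_j$ will be controlled by a vanishing lemma of the type introduced by Zhou \cite{Zhou}.

Fix $\mu\in(0,\frac12)$ such that the eigenvalues of all exponents under consideration have real part $>-\mu$. Then $|t^A|\lesssim t^{-\mu}$ for bounded $t>0$, and $c(\zeta)=\cO(|\zeta|^{-2\mu})$ at $0$.

\begin{proof}[Proof of Proposition \ref{prop:model}]
(a) By \eqref{gprop}, $\Psi_0$ has the required jump on the real line. It also jumps on the two imaginary half axes. There $\Psi_{0,+}\Psi_{0,-}^{-1}$ is block triangular with identity diagonal blocks. Its off-diagonal block is $e^{\pm2i\zeta}$ times a function that is analytic and bounded for $\pm\Im\zeta>0$.

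For large $\varrho$, small norm theory therefore gives a matrix $\Phi_0$, analytic off the rays $\{it:|t|\ge\varrho\}$, such that $\Phi_0\Psi_0$ has no jump on these rays. It is close to $I_{2r}$ for $|\zeta|\ge\varrho+1$ and tends to $I_{2r}$ at infinity. Since the rays can be rotated, it has a complete expansion in $\zeta^{-1}$ that is uniform in $\arg\zeta$ and may be differentiated.

Take $T=3\varrho$. Then $\Phi_0\Psi_0\Xi^{-1}$ is analytic and invertible near $|\zeta|=2\varrho$. Factor it by Birkhoff's theorem and set
\[
\Psi=B_0\Xi\quad(|\zeta|\le2\varrho),\qquad \Psi=\diag(\zeta^{-m_j})B_\infty^{-1}\Phi_0\Psi_0\quad(|\zeta|\ge2\varrho).
\]
This is an invertible matrix satisfying conditions 1 and 3. The function $\det\Psi_0$ has no jumps, and in each quadrant it is a multiple of a purely imaginary power of $\zeta$. It is thus constant, and winding numbers give $\sum m_j=0$.

Suppose some $m_j\ge1$. The $j$th row of $\Psi$ is then $(p,q)=(s_1,s_2)\Psi_0$, with $p$ entire and $s_1,s_2=\cO(\zeta^{-1})$. Since $(g_2^{-1}g_1)^{\pm1}$ are bounded, we have
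\begin{align*}
q&=s_2e^{i\zeta}g_2^\sharp,& e^{i\zeta}pg_1&=\cO(\zeta^{-1}),&&\Im\zeta>0,\\
q&=-s_1e^{-i\zeta}g_1^\sharp,& e^{-i\zeta}pg_2&=\cO(\zeta^{-1}),&&\Im\zeta<0.
\end{align*}
Hence $qp^\sharp=\cO(\zeta^{-2})$ at infinity in both half planes, while $qp^\sharp=\cO(|\zeta|^{-2\mu})$ at $0$. By Cauchy's theorem,
\[
0=\int_{\mathbb R}(q_+-q_-)p^*\,dt=\int_{\mathbb R}pw_\infty p^*\,dt .
\]
So $p=0$. Then $q$ is entire, polynomially bounded, and tends to zero along the imaginary axis, so $q=0$. This contradicts invertibility. All $m_j$ therefore vanish, and $B_\infty(\infty)\Psi$ solves the problem. Uniqueness follows from Liouville's theorem.

(b) Write $\Phi=\Psi\Psi_0^{-1}$. Direct multiplication gives $\Psi_0^\sharp\sigma_3\Psi_0=-\sigma_1$ and $(\Xi^\sharp)^{-1}\sigma_1=\sigma_1\Xi$. It follows that $-\sigma_3(\Psi^\sharp)^{-1}\sigma_1$ solves the model problem too. Thus $\Phi^\sharp\sigma_3\Phi=\sigma_3$, and $\sigma_3M$ is Hermitian.

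For an invertible matrix function $Y$ put $\mathcal L(Y)=(\zeta Y'+Y\diag(A,-A^*))Y^{-1}$. Since $tw_\infty'=Aw_\infty+w_\infty A^*$, the function $\mathcal L(\Psi)$ has no jump. Moreover,
\[
\mathcal L(\Xi)=\begin{pmatrix}A&\zeta c'-Ac-cA^*\\0&-A^*\end{pmatrix},\qquad
\mathcal L(\Psi_0)=-i\zeta\sigma_3-i\diag(K_1,K_2).
\]
An integration by parts reduces $\zeta c'-Ac-cA^*$ to boundary terms at $\pm T$, so it is analytic at $0$. By condition 3, $\mathcal L(\Psi)$ is entire, and its value at $0$ has the eigenvalues of $A$ and $-A^*$. At infinity,
\[
\mathcal L(\Psi)=\zeta\Phi'\Phi^{-1}+\Phi\mathcal L(\Psi_0)\Phi^{-1}=\mathcal L(\Psi_0)+[\sigma_3,M]+\cO(\zeta^{-1}).
\]
Liouville's theorem gives \eqref{ode}. The $(1,1)$ block of the coefficient of $\zeta^{-1}$ in $\zeta\Phi'+\Phi\mathcal L(\Psi_0)=(\mathcal R-i\zeta\sigma_3)\Phi$ gives \eqref{M11}. Finally,
\[
2\Re\tr A^2=\tr\mathcal R^2=8\tr M_{12}M_{12}^*-\tr(K_1^2+K_2^2),
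\]
which together with the trace of \eqref{M11} gives \eqref{Omega}.

(c) In this case $g_2(\zeta)=g_1(-\zeta)$, and uniqueness gives $\Psi(-\zeta)=\sigma_1\Psi(\zeta)\sigma_3$. So $M=-\sigma_1M\sigma_1$, and $\psi_1(0)=\psi_2(0)$ is invertible. Evaluating \eqref{ode} at $0$ we get $\psi_1(0)A=(2M_{12}-iK)\psi_1(0)$.
\end{proof}

Condition 2 and the full rank of $\psi$ show that, on every strip $|\Im\zeta|\le L$,
\begin{equation}\label{psisize}
|\psi(\zeta)\xi|\asymp|(1+|\zeta|)^{-A}\xi|,\qquad\xi\in\mathbb C^r .
\end{equation}

\subsection{Orthogonal polynomials on the circle}\label{sec:circle}
Until Section \ref{sec:proofs}, $w$ satisfies Assumption \ref{ass} but need not be of the form \eqref{wdef}. Put $\langle a,b\rangle_w=\int awb^*dm$ and $\|a\|_w^2=\tr\langle a,a\rangle_w$. Let $\sP_N$ be the orthogonal projection onto matrix polynomials of degree $<N$, and let $\sQ_N=1-\sP_N$. Both commute with left multiplication by constant matrices. We always write
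\[
n=N/2 .
\]
For odd $N$ we fix a square root of $\tau$, and $z^n$ means $\tau^ne^{in\theta}$ when $z=\tau e^{i\theta}$.

Define polynomials $u_N,\phi_N$ of degree $\le N$ by
\[
u_N(0)=G_1(0)^{-1},\quad u_N\perp z,\dots,z^N;\qquad
\phi_N=G_2(\infty)^{-1}z^N+\cdots,\quad\phi_N\perp1,\dots,z^{N-1}.
\]
Put $h_N=\langle u_N,u_N\rangle_w$, $\tilde h_N=\langle\phi_N,\phi_N\rangle_w$, and
\[
V_N=\begin{pmatrix}u_N\\\phi_N\end{pmatrix},\qquad
v_N=\begin{pmatrix}f_N\\\tilde f_N\end{pmatrix}=V_NG_1,\qquad
\mathsf J_N=\diag(h_N^{-1},-\tilde h_N^{-1}).
\]
Replacing $w(z)$ by $w(1/z)$ replaces $G_1(z)$ by $G_2(1/z)$ and $V_N(z)$ by $z^N\sigma_1V_N(1/z)$. We call this \emph{reflection}. All our hypotheses are invariant under it.

For $\eta\in\D$ let
\[
k_\eta(z)=(1-\bar\eta z)^{-1},\qquad a_\eta=k_\eta G_1^{-1},\qquad p_\eta=\sP_Na_\eta,\qquad e_\eta=\sQ_Na_\eta .
\]
Then $\langle a,a_\eta\rangle_w=(aG_1)(\eta)$ whenever $aG_1\in H^2$. The rows of $\phi_N$ and of $u_N$ span the orthogonal complements, among row polynomials of degree $\le N$, of those of degree $<N$ and of those vanishing at $0$. Computing the reproducing kernel from both decompositions gives the Christoffel--Darboux formula, in the form
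\begin{equation}\label{CD}
p_\eta(z)=k_\eta(z)v_N(\eta)^*\mathsf J_NV_N(z),\qquad
\langle e_\eta,e_z\rangle_w=k_\eta(z)\big(I-v_N(\eta)^*\mathsf J_Nv_N(z)\big).
\end{equation}
Since $a_0\perp z,\dots,z^N$ and $\langle u_N,a_0\rangle_w=I$, we also have, using reflection for the second identity,
\begin{equation}\label{proj}
\sP_{N+1}a_0=h_N^{-1}u_N,\qquad \sP_{N+1}(z^NG_2^{-1})=\tilde h_N^{-1}\phi_N .
\end{equation}
As $G_1$ is outer, $h_N^{-1}f_N\to I$ in $H^2$. Now use $f_N(0)=I$, reflection, and Bessel's inequality for $\tilde f_N(\eta)=\langle\phi_N,a_\eta\rangle_w$. This gives Szeg\H{o}'s theorem:
\begin{equation}\label{szego}
\mathsf J_N\to\sigma_3,\qquad v_N\to\mathbf e:=\begin{pmatrix}I\\0\end{pmatrix}\text{ locally uniformly in }\D,\qquad\sum_N|\tilde f_N(0)|^2<\infty .
\end{equation}

\subsection{Parametrices and final transformation}
In the rest of this section $w$ is an analytic FH weight.

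\begin{lemma}\label{lem:E}
At every $\tau\in\T$, the functions $E_j$ extend analytically to a disk around $\theta=0$, and are unitary for real $\theta$.
\end{lemma}
\begin{proof}
At $\tau\notin\cT$ we use $A=0$, $C_\pm=I$, $F=w^{1/2}$. The functions $G_1^{\pm1}$ belong to the Smirnov class. After multiplication by a high power of $\prod_{\tau\in\cT}(z-\tau)$ they are bounded on $\T$, and hence in $\D$. So $\theta^mE_1^{\pm1}$ are bounded in a half disk for some $m$. By \eqref{gprop} the boundary values of $E_1$ are unitary. Thus $(E_1^\sharp)^{-1}$ continues $E_1$ to a punctured disk, with at most a pole at $0$. Unitarity on the real line excludes a pole. The proof for $E_2$ is the same.
\end{proof}

In particular $G_1$ and $G_2$ continue analytically across $\T\setminus\cT$. Let $d(z)$ be the distance from $z$ to $\cT$. Near $\tau$ the function $S=G_2^{-1}G_1$ equals $E_2g_2^{-1}g_1E_1^{-1}$. So it is bounded, and $|S'|\lesssim1/d$ on $\T$. We put
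\[
\rho_N=\min\big((Nd)^{-1},(Nd)^{-\mu}\big),
\]
and note that
\begin{equation}\label{rho}
\|d^{\,\epsilon}\rho_N\|_{L^2(\T)}\lesssim N^{-1/2-\epsilon},\qquad0\le\epsilon<\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:RH}
For an analytic FH weight the following hold.
\begin{itemize}
\item[\rm(a)] Uniformly for $z=\tau e^{i\theta}$ with $\theta$ in a complex neighborhood of $0$,
\begin{equation}\label{Vloc}
z^{-n}V_N(z)=(I_{2r}+\cO(n^{-1}))\,\cE_n(\theta)\psi(n\theta)n^AF(\theta)^{-1}.
\end{equation}
\item[\rm(b)] Locally uniformly in $\D$, and with errors $\cO(n^{-2})$,
\begin{equation}\label{first}
h_N\approx I+\frac1n\sum_\tau\cM^\tau_{11},\qquad
f_N\approx I+\frac1n\sum_\tau\frac{z\cM^\tau_{11}}{z-\tau},\qquad
\tilde f_N\approx\frac1n\sum_\tau\frac{\tau\cM^\tau_{21}}{z-\tau}.
\end{equation}
These are the first terms of complete expansions of the kind described in Theorem \ref{thm:ext}.
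\item[\rm(c)] On $\overline\D\setminus\cT$ we have $|f_N-I|\lesssim\rho_N$ and $|\tilde f_N|\lesssim\rho_N+|z|^N$.
\end{itemize}
\end{proposition}

\begin{proof}
The matrix
\[
Y(z)=\Big(V_N(z),\ \int\frac{V_N(s)w(s)s^{-N}}{1-z\bar s}\,dm(s)\Big)
\]
satisfies $Y_+=Y_-\left(\begin{smallmatrix}I&z^{-N}w\\0&I\end{smallmatrix}\right)$ on $\T$, where the $+$ side is the inside. By orthogonality $Y_{12}(0)=0$, and as $z\to\infty$,
\begin{equation}\label{Ynorm}
z^NY_{12}\to-h_NG_1(0)^*,\qquad z^NY_{22}\to0 .
\end{equation}

\emph{Global parametrix.} Fix small disks $\{\tau e^{i\theta}:|\theta|<\delta\}$ around the points of $\cT$, and then a small $\varepsilon>0$. With $G^\sharp(z)=G(1/\bar z)^*$, define outside the disks
\begin{equation}\label{Ygl}
Y^{\rm gl}=\begin{pmatrix}G_1^{-1}&0\\z^NG_2^{-1}&G_2^\sharp\end{pmatrix}\ \ (|z|<1),\qquad
Y^{\rm gl}=\begin{pmatrix}G_1^{-1}&-z^{-N}G_1^\sharp\\z^NG_2^{-1}&0\end{pmatrix}\ \ (|z|>1).
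\end{equation}
Here the $(2,1)$ block is replaced by $0$ if $|z|<1-\varepsilon$, and the $(1,1)$ block is replaced by $0$ if $|z|>1+\varepsilon$. This amounts to opening a lens. On $\T$, $Y^{\rm gl}$ has the same jump as $Y$.

\emph{Local parametrix.} In the disk around $\tau$ let
\[
Y^{\rm loc}=\cE_n(\theta)\Psi(n\theta)\diag\big(z^nn^AF(\theta)^{-1},\ z^{-n}n^{-A^*}F^\sharp(\theta)\big).
\]
It has the same jump as $Y$, because $w_\infty(n\theta)=n^Aw_\infty(\theta)n^{A^*}$. The first block column of $Y$ and the second block row of $(Y^{\rm loc})^{-1}$ are bounded at $\tau$, and the other blocks are $\cO(|\theta|^{-2\mu})$. So $Y(Y^{\rm loc})^{-1}$ is analytic in the disk. If $\Psi$ is replaced by $\Psi_0$, then by \eqref{gprop} and $E_jE_j^\sharp=I$ the matrix $Y^{\rm loc}$ turns into the matrices displayed in \eqref{Ygl}. Hence, on the boundary of the disk and for some $c>0$,
\begin{equation}\label{match}
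Y^{\rm loc}(Y^{\rm gl})^{-1}=\cE_n(\theta)\Phi(n\theta)\cE_n(\theta)^{-1}+\cO(e^{-cn}).
\end{equation}
The matrices $\cE_n^{\pm1}$ are analytic and bounded uniformly in $n$.

\emph{Final transformation.} Let $R=Y(Y^{\rm loc})^{-1}$ in the disks and $R=Y(Y^{\rm gl})^{-1}$ elsewhere. Its jumps are \eqref{match} on the boundaries of the disks, and $I_{2r}+\cO(e^{-cn})$ on the parts of $|z|=1\pm\varepsilon$ outside the disks. By \eqref{Ynorm}, $R$ is bounded at infinity, and
\begin{equation}\label{Rnorm}
\begin{pmatrix}I&0\end{pmatrix}R(0)=\begin{pmatrix}I&0\end{pmatrix},\qquad
\begin{pmatrix}0&I\end{pmatrix}R(\infty)=\begin{pmatrix}0&I\end{pmatrix},\qquad R_{11}(\infty)=h_N .
\end{equation}
By small norm theory there is a solution $\widetilde R$ of the same jump problem with $\widetilde R(\infty)=I_{2r}$, and $\widetilde R=I_{2r}+\cO(n^{-1})$ uniformly. As in \cite[Section 8]{KMVV}, it has a complete expansion, whose terms are found recursively by taking principal parts in the expansion of \eqref{match}. They depend on $n$ only through $\cE_n^{\pm1}$. Since $1/(i\theta)=\tau/(z-\tau)+\cO(1)$, we get outside the disks
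\[
\widetilde R(z)=I_{2r}+\frac1n\sum_\tau\frac{\tau\cM^\tau}{z-\tau}+\cO(n^{-2}).
\]
The matrix $R\widetilde R^{-1}$ is constant. By \eqref{Rnorm}, the first block row of $R$ is that of $\widetilde R(0)^{-1}\widetilde R$, and the second is that of $\widetilde R$. In particular $R=I_{2r}+\cO(n^{-1})$, which gives (a).

For $|z|<1-\varepsilon$ outside the disks, $v_N$ is the first block column of $R$. As $\delta$ and $\varepsilon$ can be taken arbitrarily small, this gives (b), and it gives (c) in that region. In the remaining region, where $Nd\ge1$ we have $v_N=(I_{2r}+\cO(\rho_N))\binom I{z^NS}$. Where $Nd\le1$ we have
\[
v_N=z^nR\,\cE_n\psi(n\theta)g_1(n\theta)n^{-iK_1}E_1^{-1}=\cO(|n\theta|^{-\mu}).
\]
This completes the proof of (c).
\end{proof}

\begin{corollary}\label{cor}
Let $w$ be an analytic FH weight. If $N(1-|\eta|)\ge1$, then on $\T$
\begin{equation}\label{ebound}
|e_\eta G_1|\lesssim|k_\eta|\,\big(\rho_N+\rho_N(\eta)+|\eta|^N\big).
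\end{equation}
Let $z=\tau e^{i\theta}$ be as in \eqref{Vloc}, with $|\Im\theta|\le L/N$ for a fixed $L$. Then for large $N$, every polynomial $p$ of degree $<2N$ satisfies
\begin{equation}\label{chris}
|p(z)\xi|\lesssim\sqrt N\,\|p\|_w\,|V_N(z)\xi|,\qquad\xi\in\mathbb C^r .
\end{equation}
\end{corollary}
\begin{proof}
Reflection gives $\tilde h_N=I+\cO(n^{-1})$. So \eqref{ebound} follows from \eqref{CD} and Proposition \ref{prop:RH}(b),(c).

By \eqref{Vloc} and \eqref{psisize}, there is a $k_0$ such that $|V_k(z)\xi|\asymp|(k^{-1}+|\theta|)^{-A}F(\theta)^{-1}\xi|$ for $k_0\le k\le2N$. Hence $|V_k(z)\xi|\lesssim(N/k)^\mu|V_N(z)\xi|$ for these $k$. For $k<k_0$ we have $|V_k(z)\xi|\lesssim|\xi|\lesssim|V_{k_0}(z)\xi|$. Since $2\mu<1$, we obtain $\sum_{k<2N}|\phi_k(z)\xi|^2\lesssim N|V_N(z)\xi|^2$. Now expand $p$ in the $\phi_k$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Comparison with an analytic weight}

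\subsection{The reference weight}

\begin{lemma}\label{lem:ref}
Let data $(F,A,C_\pm)$ be given at the points of a finite set $\cT$, and let $\nu\in\mathbb N$. There is an analytic FH weight $w^0$ with singular set $\cT$ and data $(F^0,A,C_\pm)$, where $(F^0)^{-1}F=I+\cO(\theta^\nu)$ at each point.
\end{lemma}
\begin{proof}
Adding points with $A=0$ and $F=C_\pm=I$, we may assume there are at least three points $\tau_k$, in cyclic order. Cover $\mathbb C\setminus\{0\}$ by open sectors, the $k$th containing $\tau_k$ and no other point of $\cT$, so that only consecutive sectors overlap. Let $\theta_k$ be the local variable at $\tau_k$. The functions $T_k^\pm=(\pm\theta_k)^{A_k}C_{k,\pm}^{1/2}$ are analytic and invertible on the overlaps with the sectors $k\pm1$, respectively.

Every holomorphic vector bundle on a noncompact Riemann surface is trivial \cite[Theorem 30.4]{For}. So there are analytic invertible matrices $\widetilde F_k$ on the sectors with $\widetilde F_kT_k^+=\widetilde F_{k+1}T_{k+1}^-$ on the overlaps. Let $p(z)$ be a matrix polynomial that agrees to order $\nu$, at each $\tau_k$, with a local analytic logarithm of $F_k\widetilde F_k^{-1}$. Put $F_k^0=e^p\widetilde F_k$, and define $w^0=F_k^0T_k^\pm(F_k^0T_k^\pm)^*$ on the two sides of $\tau_k$.
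\end{proof}

We apply this to the data of $w$, with $\nu>2|A|+1$ at each point. A superscript $0$ marks the objects belonging to $w^0$. Put
\[
X_j=(G_j^0)^{-1}G_j,\qquad H_j=X_jX_j^*\ \text{ on }\T .
\]
By the choice of $\nu$, the matrix $B=|\theta|^{-A}(F^0)^{-1}F|\theta|^A$ is Lipschitz, with $B(0)=I$. The matrix $O_j=E_j^0g_j^{-1}|\theta|^A$ and its inverse are bounded, $|O_j'|\lesssim1/|\theta|$, and $O_jC_0O_j^*=I$. Near $\tau$ we have
\begin{equation}\label{Hloc}
H_j=O_jBCB^*O_j^*=I+O_j(BCB^*-C_0)O_j^* .
\end{equation}
Thus $H_j^{\pm1}$ are bounded near $\tau$, and we set $H_j(\tau)=I$. It follows that $H_j$ is integrable on $\T$. Hence the Smirnov class functions $X_1(z)$ and $X_2(1/z)$ belong to $H^2$ and are outer.

If $w$ has modulus $\omega$ near $\tau$, then so does $H_j$, in the sense that
\begin{equation}\label{Hmod}
|H_j(\tau e^{i\theta})-H_j(\tau e^{i\theta'})|\lesssim\omega(t),\qquad t=|\theta-\theta'| .
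\end{equation}
For $t\ge|\theta|/2$ this follows from $|H_j-I|\lesssim\omega(|\theta|)$. For $t<|\theta|/2$, \eqref{Hloc} gives the bound $\omega(t)+t\,\omega(|\theta|)/|\theta|$, which is at most $2\omega(t)$ by concavity. Finally,
\begin{equation}\label{EE0}
E_j=X_j^{-1}E_j^0\,g_j^{-1}(F^0)^{-1}Fg_j=X_j^{-1}E_j^0\,(I+\cO(\theta)).
\end{equation}

\subsection{Two lemmas}
For a positive definite matrix $B$ let $\ent B=\tr B-r-\log\det B\ge0$. This function has compact sublevel sets, and $\ent B\asymp|B-I|^2$ on compact sets of positive definite matrices. Let $dm_\eta=(1-|\eta|^2)|k_\eta|^2dm$ be harmonic measure, and let $|\cdot|_2$ be the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:ent}
If $Z\in H^2$ is outer and $\eta\in\D$, then
\[
\int|Z-Z(\eta)|_2^2\,dm_\eta+\ent\big(Z(\eta)Z(\eta)^*\big)=\int\ent(ZZ^*)\,dm_\eta .
\]
\end{lemma}
\begin{proof}
Expand the square, and use $\int Z\,dm_\eta=Z(\eta)$ and $\int\log|\det Z|\,dm_\eta=\log|\det Z(\eta)|$.
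\end{proof}

The kernel \eqref{CD} determines $v_N$ only up to a matrix that preserves $\mathsf J_N$. The next lemma carries the normalization \eqref{szego} from the interior of the disk towards the circle.

\begin{lemma}\label{lem:chain}
Let $y_0,\dots,y_l$ be $2r\times r$ matrices and $\epsilon_k\ge0$, with $|y_j^*\sigma_3y_k-I|\le\epsilon_j\epsilon_k$ for $|j-k|\le1$. If $\Theta:=|y_0-\mathbf e|+10\sum\epsilon_k\le\frac14$, then $|y_l-\mathbf e|\le\Theta$.
\end{lemma}
\begin{proof}
Suppose $|y_k-\mathbf e|\le\frac14$, and put $\Delta=y_{k+1}-y_k$ and $\epsilon=\epsilon_k+\epsilon_{k+1}\le1$. Then $|\Delta^*\sigma_3\Delta|\le\epsilon^2$ and $|y_k^*\sigma_3\Delta|\le\epsilon^2$. For a unit vector $\xi$ write $\Delta\xi=\binom{\xi_1}{\xi_2}$. The two inequalities give
\[
|\xi_2|\le|\xi_1|+\epsilon,\qquad\tfrac34|\xi_1|\le\tfrac14|\xi_2|+\epsilon^2 .
\]
So $|\xi_1|\le\frac52\epsilon$ and $|\xi_2|\le\frac72\epsilon$, whence $|\Delta|\le5\epsilon$. The lemma follows by induction on $k$.
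\end{proof}

\subsection{Local comparison}\label{sec:loc}
Let $w$ be Dini at $\tau$, and take $w^0$ from Lemma \ref{lem:ref} with $\cT=\{\tau\}$. Let $\cI$ be a small arc centered at $\tau$. We treat two cases together. In general we let $\cI'=\{\tau\}$. If $w$ has a Dini modulus near $\tau$, we let $\cI'$ be the middle half of $\cI$. All estimates below are uniform for $\tau'\in\cI'$. We write $X=X_1$, $H=H_1$, $G^0=G_1^0$ and $\eta_k=(1-2^{-k})\tau'$.

By \eqref{Hloc} and \eqref{Hmod} there is a summable sequence $(\omega_j)_{j\ge0}$, with $\omega_0\ge1$, such that
\[
2^j\int_{\cI\cap\{|z-\tau'|\le2^{1-j}\}}|H-H(\tau')|^2dm\le\omega_j^2 .
\]
The sequence $\tilde\omega_k=\sum_{j\le k}2^{(j-k)/2}\omega_j\ge2^{-k/2}$ is summable as well. A dyadic decomposition of the Poisson kernel gives
\begin{equation}\label{Hosc}
\int_\cI|H-H(\tau')|^2dm_{\eta_k}\lesssim\tilde\omega_k^2 .
\end{equation}

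\begin{proof}[Proof of Lemma \ref{lem:U}]
Apply Lemma \ref{lem:ent} to $Z=H(\tau')^{-1/2}X$. Off $\cI$ we have $dm_{\eta_k}\lesssim2^{-k}dm$, and $\ent(ZZ^*)\lesssim1+|H|+|\log\det H|$, which is integrable. Together with \eqref{Hosc}, this shows that $X(\eta_k)^{\pm1}$ are bounded and that
\begin{equation}\label{Xosc}
\int|X-X(\eta_k)|^2dm_{\eta_k}\lesssim\tilde\omega_k^2,\qquad|X(\eta_k)X(\eta_k)^*-H(\tau')|\lesssim\tilde\omega_k .
\end{equation}
For $\eta\in[\eta_k,\eta_{k+1}]$ we have $dm_\eta\lesssim dm_{\eta_k}$, so $|X(\eta)-X(\eta_k)|\lesssim\tilde\omega_k$. Hence the radial limit $X(\tau')$ exists, uniformly on $\cI'$, and $X(\tau')X(\tau')^*=H(\tau')$. In particular $X(\tau)$ is unitary. The same holds for $X_2$ by reflection. The lemma follows from \eqref{EE0} and Lemma \ref{lem:E}, with $U_j=X_j(\tau)^{-1}U_j^0$.
\end{proof}

\begin{proposition}\label{prop:comp}
For every $L>0$, uniformly for $\tau'\in\cI'$ and $|z-\tau'|\le L/N$,
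\[
V_N(z)=(I_{2r}+o(1))\diag\big(X_1(\tau')^{-1},X_2(\tau')^{-1}\big)V_N^0(z).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a trial polynomial.} Let $\eta=\eta_k$ with $2^k\le N$. Since $a_\eta^0=k_\eta XG_1^{-1}$,
\begin{equation}\label{trial}
a_\eta-X(\eta)^{-1}p_\eta^0=b_\eta+X(\eta)^{-1}e_\eta^0,\qquad b_\eta=k_\eta\big(I-X(\eta)^{-1}X\big)G_1^{-1}.
\end{equation}
By \eqref{Xosc}, $\|b_\eta\|_w\lesssim2^{k/2}\tilde\omega_k$. On $\cI$ the weights $w$ and $w^0$ are comparable. Off $\cI$ the function $e_\eta^0$ is uniformly bounded, by \eqref{ebound}. So \eqref{ebound} and \eqref{rho} give $\|e_\eta^0\|_w\lesssim1+2^kN^{-1/2}$. The left side of \eqref{trial} has norm at least $\|e_\eta\|_w$, and therefore
\begin{equation}\label{eps}
2^{-k/2}\|e_{\eta_k}\|_w\lesssim\tilde\omega_k+(2^k/N)^{1/2}.
\end{equation}

\emph{Step 2: along the radius.} Fix a large $\Lambda$, and choose $l$ with $\Lambda\le2^{-l}N<2\Lambda$. From now on $\eta=\eta_l$, and implied constants do not depend on $\Lambda$. Put $y_k=\diag(h_N,\tilde h_N)^{-1/2}v_N(\eta_k)$. By \eqref{CD} and the Cauchy--Schwarz inequality, $|y_j^*\sigma_3y_k-I|\le\epsilon_j\epsilon_k$ for $|j-k|\le1$, where $\epsilon_k$ is a constant multiple of the right side of \eqref{eps}. For fixed $k_1$, \eqref{szego} gives $y_{k_1}\to\mathbf e$ as $N\to\infty$, and
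\[
\sum_{k=k_1}^l\epsilon_k\lesssim\sum_{k\ge k_1}\tilde\omega_k+\Lambda^{-1/2}.
\]
Apply Lemma \ref{lem:chain} to $y_{k_1},\dots,y_l$, let $N\to\infty$, and then let $k_1\to\infty$. The result is
\begin{equation}\label{vclose}
|v_N(\eta)-\mathbf e|\lesssim\Lambda^{-1/2}+o(1).
\end{equation}
The same bound holds for $v_N^0(\eta)$, by Proposition \ref{prop:RH}(c).

\emph{Step 3: localization.} Fix $\epsilon\in(0,1]$, and put $m=\lfloor\epsilon N\rfloor$ and $\chi(z)=((1+z/\tau')/2)^m$. We claim that for large $N$, and with a constant independent of $\epsilon$,
\begin{equation}\label{chi}
\|\chi q\|_{w^0}\lesssim\|q\|_w,\qquad\deg q<N .
\end{equation}
On $\cI$ we use $|\chi|\le1$ and the comparability of the weights. Off $\cI$ we have $|\chi|\le e^{-cm}$ with $c>0$. For every $s<1$, the bound $\|qG_1\|_{H^2}\le\|q\|_w$ gives $\max_{|z|=s}|q|\le c_s\|q\|_w$, and hence $\max_\T|q|\le c_ss^{-N}\|q\|_w$. Taking $s>e^{-c\epsilon}$ proves \eqref{chi}.

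\emph{Step 4: the trial polynomial is almost optimal.} We show that
\begin{equation}\label{pclose}
\|p_\eta-X(\eta)^{-1}p_\eta^0\|_w\lesssim\sqrt N\,\big(e^{-\Lambda}+o(1)\big).
\end{equation}
Apply $\sP_N$ to \eqref{trial}. Since $\|b_\eta\|_w=o(\sqrt N)$, it suffices to bound $\langle e_\eta^0,q\rangle_w$ for $\deg q<N$ and $\|q\|_w\le1$. We compare this quantity with $\langle e_\eta^0,\chi q\rangle_{w^0}$. By \eqref{chi} and Proposition \ref{prop:RH}(c),
\[
|\langle e_\eta^0,\chi q\rangle_{w^0}|^2\lesssim\|\sP^0_{N+m}e_\eta^0\|_{w^0}^2\lesssim\sum_{N\le k<N+m}|\tilde f_k^0(\eta)|^2\lesssim m .
\]
The complement of $\cI$ contributes $\cO(1)$ to each of the two inner products. The contributions of $\cI$ differ by
\[
\int_\cI e_\eta^0G^0\big((H-I)+(1-\bar\chi)I\big)(qG^0)^*dm,
\]
and $qG^0$ is bounded in $L^2(\cI)$. As $|k_\eta||1-\chi|\lesssim\min(m,|z-\tau'|^{-1})$, we get from \eqref{ebound} and \eqref{rho}
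\[
\int_\cI|e_\eta^0G^0|^2|1-\chi|^2dm\lesssim m+m^2/N\lesssim m .
\]
From \eqref{ebound} and \eqref{Hosc} we get
\[
\frac1N\int_\cI|e_\eta^0G^0|^2|H-I|^2dm\lesssim N\int_\cI\rho_N^2|H-I|^2dm+\tilde\omega_l^2+\rho_N(\eta)^2|H(\tau')-I|^2+e^{-2\Lambda}.
\]
The first term on the right tends to zero by dominated convergence. Indeed, after the substitution $z=\tau e^{it/N}$, the function $H-I$ is bounded and tends to zero locally in measure, while $\min(|t|^{-2},|t|^{-2\mu})$ is integrable. The second term tends to zero since $l\to\infty$. So does the third: either $|\tau'-\tau|\le N^{-1/2}$ and $H(\tau')-I$ is small, or $\rho_N(\eta)\lesssim N^{-1/2}$. Thus $\|\sP_Ne_\eta^0\|_w\lesssim\sqrt N(\sqrt\epsilon+e^{-\Lambda}+o(1))$. As $\epsilon$ is arbitrary, \eqref{pclose} follows.

\emph{Step 5: conclusion.} Let $q=p_\eta-X(\eta)^{-1}p_\eta^0$ and $|z-\tau'|\le L/N$. Constants may now depend on $L$. Take $\epsilon=1$ in Step 3, so that $|\chi(z)|\gtrsim1$, and apply \eqref{chris} for $w^0$ to $\chi q$. Since $|1-\bar\eta z|\lesssim\Lambda/N$, we obtain from \eqref{CD}, \eqref{chi} and \eqref{pclose}
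\[
\big|\big(v_N(\eta)^*\mathsf J_NV_N(z)-X(\eta)^{-1}v_N^0(\eta)^*\mathsf J_N^0V_N^0(z)\big)\xi\big|\lesssim\big(\Lambda e^{-\Lambda}+o(1)\big)|V_N^0(z)\xi| .
\]
Insert \eqref{vclose} and use $X(\eta)\to X_1(\tau')$. Since $\Lambda$ is arbitrary,
\[
\big|\big(u_N(z)-X_1(\tau')^{-1}u_N^0(z)\big)\xi\big|\le o(1)\big(|V_N(z)\xi|+|V_N^0(z)\xi|\big).
\]
Reflection gives the same bound for $\phi_N-X_2(\tau')^{-1}\phi_N^0$. With $V'=\diag(X_1(\tau'),X_2(\tau'))^{-1}V_N^0(z)$, it follows that $|(V_N(z)-V')\xi|\le o(1)|V'\xi|$ for all $\xi$. This is equivalent to $V_N(z)=(I_{2r}+o(1))V'$.
\end{proof}

\begin{remark}\label{rem:sing}
The proposition remains true if a positive singular matrix measure that vanishes near $\tau$ is added to $w\,dm$. Define $a_\eta$ to be $0$ on a null set carrying that measure. Then Section \ref{sec:circle} is unchanged, since by \cite{HL} the singular part does not affect $\lim h_N$. In the proof above, $b_\eta$ equals the bounded function $-X(\eta)^{-1}a_\eta^0$ on that set, which adds only $\cO(1)$ to its norm.
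\end{remark}

\subsection{Global comparison}

\begin{proposition}\label{prop:holder}
Let $w$ be an FH weight of order $\gamma>\frac12$, and let $0<\epsilon<\gamma-\frac12$. Then the first two formulas in \eqref{first} hold with errors $\cO(n^{-1-\epsilon})$. If $\gamma=1$, the third holds with error $o(n^{-1})$. The errors are locally uniform in $\D$.
\end{proposition}

\begin{proof}
Take $w^0$ from Lemma \ref{lem:ref} with the full singular set of $w$. By \eqref{Hmod}, $H_j$ is $\gamma$-H\"older and positive definite on $\T$, and equals $I$ on $\cT$. So the two weights are comparable, and $X^{\pm1}\in H^\infty$, where $X=X_1$.

\emph{Step 1: regularity of $X$.} Let $X_t(z)=X(e^{it}z)$. Lemma \ref{lem:ent} with $Z=X_t^{-1}X$ and $\eta=0$ gives $\|X^{\pm1}-X_t^{\pm1}\|_{L^2}\lesssim|t|^\gamma$. By Parseval's identity, the Taylor polynomials of degree $m$ of $X^{\pm1}$ have error $\cO(m^{-\gamma})$ in $L^2$. By the Cauchy--Schwarz inequality on dyadic blocks, their uniform error is $\cO(m^{1/2-\gamma})$. Hence $X^{\pm1}$ are H\"older of order $\gamma-\frac12$. If $\gamma=1$, they are absolutely continuous on $\T$ with derivatives in $L^2$. The same holds for $X_2$.

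\emph{Step 2: the reference weight.} By \eqref{CD} and \eqref{first}, and since $M_{11}$ is Hermitian,
\[
\langle e_\eta^0,e_z^0\rangle_{w^0}=\frac1n\sum_\tau k_\eta(\tau)\overline{k_z(\tau)}\,\cM_{11}^{\tau,0}+\cO(n^{-2}).
\]
Take Taylor coefficients in $\bar\eta$ and $z$ here and in \eqref{ebound}. For fixed matrix polynomials $\lambda,\lambda'$, and with $e[\lambda]=\sQ_N^0(\lambda(G_1^0)^{-1})$, this yields
\begin{equation}\label{elam}
|e[\lambda]G_1^0|\lesssim\rho_N,\qquad
\langle e[\lambda],e[\lambda']\rangle_{w^0}=\frac1n\sum_\tau\lambda(\tau)\cM_{11}^{\tau,0}\lambda'(\tau)^*+\cO(n^{-2}).
\end{equation}

\emph{Step 3: the first two formulas.} For $\eta$ in a compact subset of $\D$, let $\lambda_\eta$ be the polynomial of degree $<\#\cT$ that agrees with $k_\eta X^{-1}$ on $\cT$. We claim that
\begin{equation}\label{eclose}
\|e_\eta-e[\lambda_\eta]\|_w\lesssim N^{-1/2-\epsilon}.
\end{equation}
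Put $y=k_\eta X^{-1}-\lambda_\eta$. Since $a_\eta=(y+\lambda_\eta)(G_1^0)^{-1}$, we have
\[
e_\eta-e[\lambda_\eta]=\sQ_N\big(y(G_1^0)^{-1}\big)-\sP_Ne[\lambda_\eta].
\]
Let $q$ be the Taylor polynomial of $y$ of degree $m=\lfloor N/3\rfloor$. As $y$ vanishes on $\cT$, Step 1 gives $|q|\lesssim d^{\,\epsilon}+N^{-\epsilon}$ on $\T$. We use the trial polynomial $qu_m^0$, Proposition \ref{prop:RH}(c) and \eqref{rho} to get
\[
\|\sQ_N(y(G_1^0)^{-1})\|_w\lesssim\|y-q\|_{L^2}+\|q(I-f_m^0)\|_{L^2}\lesssim N^{-1/2-\epsilon}.
\]
For $\deg p<N$ we have $\langle e[\lambda_\eta],p\rangle_w=\int e[\lambda_\eta]G_1^0(H_1-I)(pG_1^0)^*dm$. So $\|\sP_Ne[\lambda_\eta]\|_w\lesssim\|d^{\,\epsilon}\rho_N\|_{L^2}$, and \eqref{eclose} is proved.

By \eqref{eclose}, \eqref{elam}, \eqref{rho} and $|H_1-I|\lesssim d^{\,\epsilon}$,
\begin{equation}\label{inner}
\langle e_\eta,e_z\rangle_w=\langle e[\lambda_\eta],e[\lambda_z]\rangle_{w^0}+\cO(N^{-1-\epsilon}).
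\end{equation}
We use this with $\eta=0$ and with $N+1$ in place of $N$, which changes $\cM_{11}^\tau$ by $\cO(n^{-1})$. Recall that $U_j=X_j(\tau)^{-1}U_j^0$. Then \eqref{proj} and \eqref{elam} give
\[
I-h_N^{-1}f_N(z)=\frac1n\sum_\tau\frac{\tau\cM_{11}^\tau}{\tau-z}+\cO(n^{-1-\epsilon}).
\]
Setting $z=0$ gives the formula for $h_N$, and the one for $f_N$ follows.

\emph{Step 4: the third formula.} Let $\gamma=1$, and let $\hat\lambda$ be a polynomial in $1/z$ that agrees with $X_2^{-1}$ on $\cT$. Put
\[
b=z^NG_2^{-1},\qquad b^0=z^N\hat\lambda\,(G_2^0)^{-1},\qquad a^0=\lambda_\eta(G_1^0)^{-1}.
\]
By \eqref{proj},
\[
\tilde h_N^{-1}\tilde f_N(\eta)=\langle b,a_\eta\rangle_w-\langle\sQ_{N+1}b,\sQ_{N+1}a_\eta\rangle_w .
\]
The reflected form of \eqref{eclose} compares $\sQ_{N+1}b$ with $\sQ_{N+1}^0b^0$. As in \eqref{inner}, the last inner product therefore equals $\langle\sQ^0_{N+1}b^0,\sQ^0_{N+1}a^0\rangle_{w^0}+\cO(N^{-1-\epsilon})$. Next,
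\[
\langle b,a_\eta\rangle_w-\langle b^0,a^0\rangle_{w^0}=\int z^N\Big[(X_2^{-1}-\hat\lambda)S^0X_1\bar k_\eta+\hat\lambda S^0(X_1\bar k_\eta-\lambda_\eta^*)\Big]dm .
\]
Both differences in the bracket vanish on $\cT$, the second because $X_1(\tau)$ is unitary. They have derivatives in $L^2$, and so are $\cO(d^{1/2})$. Since $|(S^0)'|\lesssim1/d$, the bracket is absolutely continuous on $\T$, and its derivative depends continuously on $\eta$ in $L^1$. By the Riemann--Lebesgue lemma the integral is $o(N^{-1})$, locally uniformly in $\eta$. Hence
\[
\tilde h_N^{-1}\tilde f_N(\eta)=\sum_{k\le N}\langle b^0,\phi_k^0\rangle_{w^0}(\tilde h_k^0)^{-1}\langle\phi_k^0,a^0\rangle_{w^0}+o(N^{-1}).
\]
By reflection, $z^{-k}\phi_k^0G_2^0=I+\cO(k^{-1})$ near infinity. So $\langle b^0,\phi^0_{N-j}\rangle_{w^0}$ vanishes for $j>\deg\hat\lambda$, and otherwise it is the coefficient of $z^{-j}$ in $\hat\lambda$, up to $\cO(N^{-1})$. For fixed $j$, \eqref{first} and \eqref{En} give
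\[
\langle\phi_{N-j}^0,a^0\rangle_{w^0}=-\frac1n\sum_\tau\tau^{-j}\cM_{21}^{\tau,0}(n)\lambda_\eta(\tau)^*+\cO(n^{-2}).
\]
Up to $\cO(n^{-2})$, the sum over $k$ is thus
\[
-\frac1n\sum_\tau\hat\lambda(\tau)\cM_{21}^{\tau,0}\lambda_\eta(\tau)^*=\frac1n\sum_\tau\frac{\tau\cM_{21}^\tau}{\eta-\tau}.
\]
Since $\tilde h_N\to I$, the proof is complete.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

For the weight \eqref{wdef} we have $u_N(z)=z^N\phi_N(1/z)$ and $h_N=\tilde h_N$. Put $\beta_N=\tilde f_N(0)$. For $N=2n$, the function $z^{-n}(u_N+\phi_N)$ is a polynomial of degree $\le n$ in $x=\frac12(z+z^{-1})$. It is orthogonal to $z^k$ for $|k|<n$, and its inner product with $z^n+z^{-n}$ is the invertible matrix $2h_ND(\infty)^*$. It is therefore an invertible multiple of $P_n$. Comparing coefficients of $z^{-n}$ gives the Szeg\H{o} mapping: for $n\ge1$,
\begin{align}
2^nP_n(x)&=D(\infty)(I+\beta_{2n})^{-1}\begin{pmatrix}I&I\end{pmatrix}z^{-n}V_{2n}(z),\label{map}\\
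\Gamma_n&=\tfrac\pi2\langle P_n,P_n\rangle_w=\pi4^{-n}D(\infty)(I+\beta_{2n})^{-1}h_{2n}D(\infty)^*.\label{Gamma}
\end{align}

\subsection{Proof of Theorem \ref{thm:ext}}
With $z=1/\varphi(x)$, formula \eqref{map} reads
\[
2^nz^nP_n(x)=(1-z^2)^{-1/2}D(\infty)\big(I+\tilde f_{2n}(0)\big)^{-1}\big(f_{2n}(z)+\tilde f_{2n}(z)\big)D(x)^{-1}.
\]
We insert \eqref{first}, using Proposition \ref{prop:holder} for weights of order $1$ and Proposition \ref{prop:RH}(b) for analytic ones. The theorem follows, since $1-z^2=2(x^2-1)^{1/2}/\varphi(x)$ and $\frac\tau{z-\tau}+1=\frac z{z-\tau}=\frac1{1-\tau\varphi(x)}$.\qed

\subsection{Proof of Theorem \ref{thm:local}}
(a) Apply Proposition \ref{prop:comp} with $\tau'=\tau$ and $z=\tau e^{i\zeta/n}$, and use \eqref{Vloc} for $w^0$. By the choice of $\nu$, we have $n^AF^0(\zeta/n)^{-1}F(\zeta/n)n^{-A}\to I$. Hence
\begin{equation}\label{MH}
z^{-n}V_N(z)F(\zeta/n)n^{-A}=\cE_n(0)\psi(\zeta)+o(1).
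\end{equation}
Part (a) follows from \eqref{map}, because $\beta_N\to0$.

(b) Take $z=\tau'=\tau e^{i\theta}$ in Proposition \ref{prop:comp}. This gives
\begin{equation}\label{almost}
z^{-n}V_N(z)=(I_{2r}+o(1))\diag(X_1(z),X_2(z))^{-1}\cE_n^0(\theta)\psi(n\theta)n^AF^0(\theta)^{-1}.
\end{equation}
We claim that the right side equals $(I_{2r}+o(1))\cE_n(\theta)\psi(n\theta)n^AF(\theta)^{-1}$. If $|\theta|>n^{-1/2}$, then by condition 2 of the model problem both expressions are
\[
(I_{2r}+o(1))\begin{pmatrix}z^{-n}G_1^{-1}\\z^nG_2^{-1}\end{pmatrix}.
\]
If $|\theta|\le n^{-1/2}$, then \eqref{EE0} allows us to replace $\diag(X_1,X_2)^{-1}\cE_n^0$ by $\cE_n$. With $t=n^{-1}+|\theta|$, \eqref{psisize} gives
\[
\big|\psi(n\theta)n^A\big((F^0)^{-1}F-I\big)\xi\big|\lesssim t\,|t^{-A}\xi|\lesssim t\,|\psi(n\theta)n^A\xi| ,
\]
which allows us to replace $F^0$ by $F$. This proves the claim, and (b) follows from \eqref{map}. For an analytic FH weight we use \eqref{Vloc} directly, together with $\beta_N=\cO(n^{-1})$.\qed

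\subsection{Proof of Theorem \ref{thm:sharp}}
Let $\mathcal X$ be the set of even continuous real functions $g$ on $[-\pi,\pi]$ with $|g(\theta)|\le\min(\omega(|\theta|),\frac12)$. It is complete in the uniform metric. For $w=1+g$ put $t_n(\theta;g)=2^{n-1}P_n(\cos\theta)$, which depends continuously on $g$. With $\mathsf S$ the Fourier partial sum of order $n-1$, orthogonality reads
\begin{equation}\label{bern}
t_n=\cos n\theta-\mathsf S(gt_n).
\end{equation}

Suppose $t_n(0;g)$ converges for every $g\in\mathcal X$. Fix a small $s>0$. All implied constants below are absolute. The closed sets $\{g:|t_n(0;g)-t_k(0;g)|\le s^2\text{ for all }n\ge k\}$ cover $\mathcal X$, so by Baire's theorem one of them has nonempty interior. Functions vanishing near $0$ are dense in $\mathcal X$. So there are $g_0$, vanishing for $|\theta|\le b$ with some $b>0$, a neighborhood $\mathcal U$ of $g_0$, and $k$, such that
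\begin{equation}\label{baire}
|t_n(0;g)-t_n(0;g_0)|\le3s^2,\qquad g\in\mathcal U,\ n\ge k .
\end{equation}

Fix a continuous function $0\le\chi\le1$, not identically zero, supported in $[1,2]$. Let $0<b'\le s^4b$. Since $\sum\omega(2^{-j})=\infty$, there is a finite sum $y(\theta)=\sum s_j\chi(2^j|\theta|)$, over indices with $2^{1-j}\le b'$, such that $0\le s_j\le\omega(2^{-j})$ and $\sum s_j=s$. Put $g_1=y\sin(2n|\theta|)$. If $b'$ is small, then $g_0+g_1\in\mathcal U$ for every $n$. Write $t=t_n(\cdot\,;g_0+g_1)$, $t^0=t_n(\cdot\,;g_0)$ and $\Delta=t-t^0$. By \eqref{bern},
\begin{equation}\label{Delta}
\Delta=-\mathsf S(g_0\Delta)-\mathsf S(g_1t).
\end{equation}

Let $\|f\|_*^2=\sup_{0<a\le b'}\frac1{2a}\int_{-a}^a|f|^2d\theta$, so that $|f(0)|\le\|f\|_*$ for continuous $f$. If $f$ vanishes for $|\theta|<a_0$, then $\|\mathsf Sf\|_*\lesssim a_0^{-1/2}\|f\|_{L^2}$. For $a\ge a_0/2$ this holds because $\mathsf S$ is an $L^2$ contraction, and for $a<a_0/2$ because the Dirichlet kernel is $\cO(1/|\theta|)$. Applying it to each term of $y$ gives
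\[
\|\mathsf S(g_1f)\|_*\lesssim s\|f\|_* .
\]
Also, \eqref{Delta} and $|g_0|\le\frac12$ give $\|\Delta\|_{L^2}\le2\|g_1t\|_{L^2}\lesssim\sqrt{b'}\|t\|_*$. Hence $\|\mathsf S(g_0\Delta)\|_*\lesssim s^2\|t\|_*$.

Apply Theorem \ref{thm:local}(b) to the weight $1+g_0$ at $\tau=1$. We may take $G_1>0$ on $(-1,1)$, so that $U_1=U_2=1$ and $c:=D(\infty)\in[\frac12,2]$. For $b'$ small and $n$ large we get $\|t^0-c\cos n\theta\|_*\le s$. For small $s$, \eqref{Delta} now gives first $\|\Delta\|_*\lesssim s$, and then
\[
\Delta(0)=-c\,\mathsf S(g_1\cos n\theta)(0)+\cO(s^2).
\]
The Dirichlet kernel equals $\sin n\theta\cot\frac\theta2-\cos n\theta$. By the Riemann--Lebesgue lemma,
\[
\lim_{n\to\infty}\mathsf S(g_1\cos n\theta)(0)=\frac1{8\pi}\int_{-\pi}^\pi y(\theta)\big|\cot\tfrac\theta2\big|\,d\theta\gtrsim s .
\]
If $s$ is small enough, this contradicts \eqref{baire}.\qed

\subsection{Proof of Theorem \ref{thm:det}}
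The ratio of the Toeplitz determinants with $N+1$ and $N$ block rows is $\det(G_1(0)h_NG_1(0)^*)=\mathcal G\det h_N$. By Proposition \ref{prop:holder} and \eqref{Omega},
\begin{equation}\label{deth}
\det h_N=1+\frac1N\sum_\tau\Omega_\tau+\cO(N^{-1-\epsilon}).
\end{equation}
Taking the product over $N$ proves the first formula.

Now let $w$ be given by \eqref{wdef}. The polynomial $\phi_k-z\phi_{k-1}$ has degree $<k$ and is orthogonal to $z,\dots,z^{k-1}$, so it equals $\beta_ku_{k-1}$. Since $\phi_k(\pm1)=(\pm1)^ku_k(\pm1)$, we obtain $u_k(\pm1)=(I+(\pm1)^k\beta_k)u_{k-1}(\pm1)$. Therefore
\[
\det u_{2n}(1)\det u_{2n}(-1)=\det D(\infty)^{-2}\prod_{k=1}^n\det(I+\beta_{2k})^2\det(I-\beta_{2k-1}^2).
\]
The two blocks of $V_{2n}(\pm1)$ are equal, so $2^r|\det u_{2n}(\pm1)|^2=\det(V_{2n}^*V_{2n})(\pm1)$. In \eqref{MH}, $\cE_n(0)$ is unitary and $\psi(0)$ has rank $r$. Hence $|\det u_{2n}(\pm1)|\,n^{-\Re\tr A_{\pm1}}$ has a positive limit. In particular no factor in the product above vanishes, and by \eqref{szego}, $\prod\det(I-\beta_{2k-1}^2)$ converges to a nonzero number. It follows that
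\[
n^{-\frac12\Re\tr(A_1+A_{-1})}\prod_{k=1}^n|\det(I+\beta_{2k})|
\]
has a positive limit. The Hankel determinant equals $\prod_{k<n}\det\Gamma_k>0$, so the second formula follows from \eqref{Gamma} and \eqref{deth}.\qed

\end{document}
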